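# Bistability and Provable Chaos of Bose-Einstein Condensates in a Cavity-mediated Triple-well

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mean-field motion of a Bose-Einstein condensate in a triple well coupled to a driven cavity, for which bistable levels and chaos have been reported numerically. We prove that the symmetric well without collisions is the only case with a rational constant of motion. For any other tilt and collision strength there is none, at any nonzero pump, detuning and linewidth. We then prove that, outside this one case, bistability implies chaos when the cavity resonance is narrow. This holds for the lowest level at any repulsion, and for all three levels of the ideal gas. The condensate stays pinned near the resonance while the cavity emits bursts of light, whose number in each slow oscillation can be prescribed arbitrarily up to order $C^{-1/2}/\ln(1/C)$, where $C$ is the reduced linewidth. The system therefore has a Smale horseshoe, and its topological entropy grows at least as $\ln(1/C)$, even though the cavity term of the Hamiltonian tends uniformly to zero.

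## I. INTRODUCTION

A condensate inside a high-finesse cavity shifts the optical resonance, and the resulting change of photon number acts back on the atoms [1,2]. This feedback is nonlinear even without collisions. It produces optical bistability [3] and loops in the band structure [4].

In a double well, eliminating the field leaves one degree of freedom, so the motion is regular [5]. Chaos needs a further mode. Zhang *et al.* [6] added a moving mirror, observed chaos in Poincaré sections, and attributed it to the saddle of the bistable potential. Dissipative chaos has been found numerically in a transversely pumped condensate [7].

The triple well is the shortest chain with room for chaos. Without a cavity its chaos is due to collisions. This has been studied numerically [8,9], and by Melnikov's method when the third site is weakly attached [10]. Tan, Wang, Barker and Liu [11] coupled the triple well to a cavity. For selected parameters they computed bistable levels and found irregular tunneling on the way to localization. Their simulations do not decide for which parameters integrability is lost, or whether the bistability and the chaos are related. We know of no proof of chaos for this model.

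Here we answer both questions analytically, the first for all parameters within the class of rational integrals, and the second for a narrow resonance. Our tools have precedents. Expanding an integral about a complex invariant set goes back to Ziglin and to Morales-Ruiz and Ramis [12]. Capture by a slowly pulsating separatrix, governed by the change of its area, is classical [13], and so is coding orbits of slowly forced oscillators by counting oscillations [14]. What is new is that cavity bistability creates such a separatrix, that its area varies in every case but one, and the resulting entropy bound for the condensate.

Section II sets up the model and Sec. III locates the bistable levels. Section IV treats integrability, Sec. V constructs the chaotic orbits, and Sec. VI summarizes.

## II. THE BASIC MODEL

We use the model of Ref. [11], in which the cavity field follows the atoms adiabatically. Let $\psi_j$ be the amplitude in well $j$, with $n_j=|\psi_j|^2$ and $n_1+n_2+n_3=1$. Write $x=n_2$. With energies in units of twice the tunneling element $v$, the equations of motion are $i\dot\psi_j=\partial H/\partial\bar\psi_j$, where

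$$
\begin{aligned}
H&=E+F(x),\qquad F(x)=UC\arctan\frac{x-x_0}{C},\\
E&=\lambda(n_1-n_3)-\mathrm{Re}\,[\bar\psi_2(\psi_1+\psi_3)]+\frac r2\sum_jn_j^2 .
\end{aligned}\tag{2.1}
$$

Here $\lambda$ is the tilt, $r$ the collision strength and $C>0$ the reduced loss rate. The light shift of the middle well, which is proportional to the photon number, is

$$g(x)=F'(x)=\frac{UC^2}{(x-x_0)^2+C^2}.\tag{2.2}$$

In the notation of Ref. [11], the resonance lies at $x_0=1+B$ and the peak shift is $U=\delta U_0A^2/(2vC^2)$. Our sign of $F$ agrees with the equations of motion of that paper, whose printed classical Hamiltonian has the opposite sign. We allow both signs of $U$.

Introduce $b=(\psi_1+\psi_3)/\sqrt2$, $d=(\psi_1-\psi_3)/\sqrt2$, the imbalance $z=n_1-n_3=2\,\mathrm{Re}(\bar bd)$, and $\Lambda=\lambda+rz/2$. Then

$$
\begin{aligned}
i\dot\psi_2&=-b/\sqrt2+[g(x)+rx]\psi_2,\\
i\dot b&=-\psi_2/\sqrt2+\Lambda d+\tfrac r2(1-x)b,\\
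i\dot d&=\Lambda b+\tfrac r2(1-x)d .
\end{aligned}\tag{2.3}
$$

Removing the global phase leaves two degrees of freedom. The substitution $\psi_j\to(-1)^j\bar\psi_j$ reverses the signs of $\lambda$, $r$ and $U$. Statements about the lowest level for $r\ge0$ therefore carry over to the highest level for $r\le0$.

## III. THE ENERGY STRUCTURE

Replace $g$ by a static shift $u$, and let $X(u)$ be the population of the middle well on a given level. The stationary states of that level in the cavity are the solutions of

$$u=g(X(u)).\tag{3.1}$$

We consider two cases.

*(a) The lowest level, $r\ge0$.* This level consists of the states with all $\psi_j>0$, for which the tunneling energy is $-\sqrt{n_1n_2}-\sqrt{n_2n_3}$. The Hessian of this function is positive semidefinite, with kernel spanned by $(n_1,n_2,n_3)$. That vector is not tangent to the simplex $\sum n_j=1$, so the Hessian of $E$ is positive definite on the simplex.

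Hence $E$ has a unique minimum $\mathcal E(x)$ at fixed $x$, attained in the interior, and $\mathcal E''>0$. Because of the square roots, $\mathcal E'$ runs from $-\infty$ to $+\infty$ on $(0,1)$. Thus $X(u)$ is defined by $\mathcal E'(X)=-u$, and $X'<0$.

*(b) All three levels, $r=0$ and $\lambda\ne0$.* For chemical potential $\mu$, Eq. (2.3) gives $\mu d=\lambda b$ and

$$u=\mu-\frac{\mu}{2(\mu^2-\lambda^2)},\qquad \frac1X=1+\frac{\mu^2+\lambda^2}{2(\mu^2-\lambda^2)^2}.\tag{3.2}$$

The levels are the intervals $\mu<-|\lambda|$, $|\mu|<|\lambda|$ and $\mu>|\lambda|$. On each, $du/d\mu=1/X>0$ and $u$ takes every real value. For $u\neq0$ we have $\mu\ne0$, $b\ne0$ and $X'(u)\ne0$. At $u=0$, the outer levels have $X=1/(2+4\lambda^2)$ and the middle level has $X=2\lambda^2/(1+2\lambda^2)$.

**Proposition 1.** *Fix $U\ne0$ and a level of type (a) or (b). If*

$$x_0\ \text{lies strictly between }X(0)\text{ and }X(U),\tag{3.3}$$

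*the level has exactly three stationary states for all small $C$. If $x_0$ is outside the closed interval with these endpoints, it has exactly one for all small $C$.*

*Proof.* The map $u\mapsto g(X(u))$ sends the closed interval between $0$ and $U$ into itself. Where $X$ stays away from $x_0$, the map and its derivative are $O(C^2)$. This proves the second statement.

Under (3.3) there is a unique $u_0$ with $0<u_0/U<1$ and $X(u_0)=x_0$. Equation (3.1) reads $X(u)-x_0=\pm C\sqrt{U/u-1}$, so its solutions approach $0$ or $u_0$ as $C\to0$. The contraction gives one solution near $0$. Since $X'(u_0)\neq0$, each sign gives one near $u_0$. ∎

We call a level *bistable* when (3.3) holds. For every $\lambda$, $r$ and $U\ne0$, some level is bistable on a nonempty open interval of detunings.

## IV. INTEGRABLE TO NONINTEGRABLE TUNNELING, ARBITRARY $C$

If $\lambda=r=0$, then $d$ is constant and $(\psi_2,b)$ is a two-mode system. The motion is integrable for all cavity parameters, although the lowest level can be bistable.

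By a *rational observable* we mean a ratio of polynomials in the products $\psi_j\bar\psi_k$. The conserved quantity $|d|^2$ is an example, while $H$ is not.

**Theorem 2.** *Let $(\lambda,r)\ne(0,0)$, $U\ne0$, $C>0$, and let $x_0$ be arbitrary. No nonconstant rational observable is conserved, even on an open piece of a single regular energy surface.*

In particular, allowing the coefficients of the observable to depend on the energy gives no new integral.

### A. Integrals on the whole phase space

Put $\zeta=\psi_2/b$ and $f=d/b$. Then

$$\beta\equiv|b|^2=\frac{1-x}{1+f\bar f},\qquad \bar\zeta=\frac{x}{\beta\zeta},\qquad \Lambda=\lambda+\frac r2\beta(f+\bar f).$$

Rational observables are thus rational functions of $x,\zeta,f,\bar f$. A conservation law is an identity between such functions, so the four variables may be treated as independent complex numbers. Equation (2.3) gives

$$\dot x=\frac{i\beta}{\sqrt2}(\bar\zeta-\zeta),\qquad i\dot f=\Lambda(1-f^2)+\frac{\zeta f}{\sqrt2},\qquad i\dot\zeta=g(x)\zeta+\cdots,\tag{4.1}$$

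together with the conjugate equation for $\bar f$.

Let $\chi=x-x_0-iC$. The light shift has a simple pole at $\chi=0$, with residue $k=UC/(2i)\ne0$. All other terms in Eq. (4.1), including those omitted, are regular there, because $x_0+iC\ne0,1$.

Suppose that $\Phi$ is a nonconstant rational integral, and expand

$$\Phi=\chi^m(\Phi_0+\chi\Phi_1+\cdots),\qquad\Phi_0\ne0,$$

with coefficients rational in $\zeta,f,\bar f$. From now on $\beta$, $\bar\zeta$ and $\Lambda$ are evaluated at $\chi=0$. At order $\chi^{m-1}$, the equation $\dot\Phi=0$ gives

$$k\,\frac{\zeta\partial_\zeta\Phi_0}{\Phi_0}=\frac{m\beta}{\sqrt2}(\bar\zeta-\zeta).$$

The left side is bounded as $\zeta\to\infty$. Hence $m=0$, and $\Phi_0$ does not depend on $\zeta$. Moreover $\Phi_0$ is not constant, since otherwise $\Phi-\Phi_0$ would be a nonzero integral with $m>0$.

The next order gives

$$
\begin{aligned}
-k\zeta\partial_\zeta\Phi_1+\frac{\beta}{\sqrt2}(\bar\zeta-\zeta)\Phi_1
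={}&\frac{\zeta f\,\partial_f\Phi_0-\bar\zeta\bar f\,\partial_{\bar f}\Phi_0}{\sqrt2}\\
&+\Lambda\big[(1-f^2)\partial_f\Phi_0-(1-\bar f^2)\partial_{\bar f}\Phi_0\big].
\end{aligned}\tag{4.2}
$$

As a function of $\zeta$, the right side has at most simple poles, at $0$ and $\infty$. A pole of $\Phi_1$ at either point would give the left side a pole of order at least two. A pole anywhere else could not cancel, because the derivative raises its order. Thus $\Phi_1$ has no poles and is independent of $\zeta$.

Now compare the coefficients of $\zeta$, $\zeta^{-1}$ and $1$, and eliminate $\Phi_1$. Since $\Lambda\not\equiv0$, we obtain

$$f\,\partial_f\Phi_0=\bar f\,\partial_{\bar f}\Phi_0,\qquad (1-f^2)\partial_f\Phi_0=(1-\bar f^2)\partial_{\bar f}\Phi_0 .$$

The determinant of this linear system is $(\bar f-f)(1+f\bar f)\not\equiv0$. So $\Phi_0$ is constant, a contradiction.

### B. Integrals on one energy surface

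Suppose that the rational function $\dot\Phi$ vanishes on an open piece $\Sigma$ of a regular energy surface, but not identically. After shrinking, $\Sigma$ lies in an irreducible algebraic hypersurface.

On $\Sigma$ we have $E=\text{const}-F(x)$. Thus $dE\wedge dx=0$ on that hypersurface, and $E$ and $x$ are algebraically dependent there. Also, $x$ is not constant on $\Sigma$, because $\dot x$ in Eq. (4.1) does not vanish on any open piece of a surface $x=\text{const}$. Hence $F$ is algebraic on an interval, which is false for the arctangent.

Therefore $\dot\Phi\equiv0$, and Sec. IV A applies. ∎

## V. BISTABILITY TO CHAOS, $C\ll1$

We now turn to real trajectories. We fix $\lambda$, $r$, $x_0$ and the peak shift $U$, and let $C$ be small. By Eq. (2.2), each passage through $x=x_0$ is a maximum of the photon number.

**Theorem 3.** *Let $(\lambda,r)\ne(0,0)$ and $U\neq0$, and suppose that a level of type (a) or (b) is bistable. There are constants $T,c,C_0>0$ with the following property. For $0<C<C_0$, put*

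$$L=\left\lfloor \frac{c\,C^{-1/2}}{\ln(1/C)}\right\rfloor .$$

*Then some energy surface contains a compact invariant set on which:*

1. *$|n_2-x_0|=O(C)$, and a phase $\tau$, defined modulo $T$, advances at the rate $1+O(C)$.*
2. *For every sequence $(k_n)_{n\in\mathbb Z}$ with $k_n\in\{0,\dots,L\}$, some orbit crosses the resonance exactly $2k_n$ times during $nT\le\tau\le(n+1)T$, for all $n$.*
3. *The topological entropy is at least $\ln(L+1)/[T+O(C)]$.*

*This energy surface also contains a hyperbolic horseshoe.*

### A. Motion locked to the resonance

Choose the global phase so that $b=\pm\sqrt{1-x-|d|^2}$ is real, and write $\psi_2=\sqrt x\,e^{i\theta}$. For $b\ne0$ and $x>0$ these coordinates are canonical: $\dot x=\partial_\theta H$, $\dot\theta=-\partial_xH$ and $i\dot d=\partial_{\bar d}H$. The Hamiltonian is

$$
\begin{aligned}
H&=G(x,d)+\sqrt{2x}\,b\,(1-\cos\theta)+F(x),\\
G&=-\sqrt{2x}\,b+\lambda z+\tfrac r4z^2+\tfrac r2x^2+\tfrac r4(1-x)^2,
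\end{aligned}\tag{5.1}
$$

with $z=2b\,\mathrm{Re}\,d$.

The *locked motion* is $i\dot d=\partial_{\bar d}G(x_0,d)$. With $a=\sqrt{2x_0}$, it conserves

$$e=-ab+\lambda z+rz^2/4 .$$

The shift needed to hold the atoms at $x=x_0$, $\theta=0$ is $u(d)=-\partial_xG(x_0,d)$. Using $\partial_xb=-1/(2b)$ and $\partial_xz=-z/(2b^2)$, we find

$$u=\frac ba+\frac{e+rz^2/4}{2b^2}+c_0,\qquad c_0=\frac r2(1-3x_0).\tag{5.2}$$

The state with static shift $u_0$ from Proposition 1 is an equilibrium $d_*$ of the locked motion, with $b\neq0$ and $u(d_*)=u_0$. It is a strict local extremum of $G(x_0,\cdot)$. In case (a) it is the unique minimum. In case (b), the relation $\mu d_*=\lambda b$ gives the second-order variation

$$-\mu\left[(1+3\lambda^2/\mu^2)(\mathrm{Re}\,\delta d)^2+(\mathrm{Im}\,\delta d)^2\right],\tag{5.3}$$

which is definite.

Nearby regular level curves are therefore closed orbits. Choose one, $\gamma(\tau)$, of period $T$, so close to $d_*$ that

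$$b\ne0\quad\text{and}\quad 0<\sigma\equiv u/U<1\quad\text{on }\gamma .\tag{5.4}$$

The rest of the proof uses only Eq. (5.4) and $(\lambda,r)\ne(0,0)$.

### B. The pulsating separatrix

Set

$$\epsilon=\sqrt C,\qquad x=x_0+\epsilon^2y,\qquad\theta=\epsilon p .$$

For bounded $(y,p)$ we have $H=G(x_0,d)+O(\epsilon^2)$. Extend $\tau$ to an angle near $\gamma$, and take the energy surface $H=G(x_0,\gamma)$. By the implicit function theorem, $(y,p,\tau)$ are coordinates on this part of the surface, with $d=\gamma(\tau)+O(\epsilon^2)$ and $\dot\tau=1+O(\epsilon^2)$.

Let a prime on $y$, $p$ and the variables built from them denote the derivative with respect to the fast time $s=\tau/\epsilon$. Then

$$y'=m(\tau)\,p+O(\epsilon^2),\qquad p'=U\Big[\sigma(\tau)-\frac1{1+y^2}\Big]+O(\epsilon^2),\tag{5.5}$$

where $m=ab$. The remainders are smooth, $T$-periodic in $\tau$ and uniform on compact sets. Multiplying $y$ by $\mathrm{sgn}(mU)$ and $p$ by $\mathrm{sgn}\,U$ replaces $m$ and $U$ by their absolute values.

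At frozen $\tau$, the leading terms conserve

$$K=\tfrac12|m|p^2+|U|\,[W(y)-W(y_+)],\qquad W(y)=\arctan y-\sigma y,$$

where $y_+=\sqrt{1/\sigma-1}$. The point $(y_+,0)$ is a saddle. Its homoclinic loop extends to a simple turning point $y_-<-y_+$ and crosses $y=0$ twice, transversally. The area of the loop is

$$S(\tau)=\sqrt{\frac{|U|}{a|b|}}\;\mathcal A(\sigma),\qquad \mathcal A(\sigma)=2\int_{y_-}^{y_+}\!\sqrt{2[W(y_+)-W(y)]}\,dy .\tag{5.6}$$

**Lemma 4.** *If $(\lambda,r)\ne(0,0)$, then $S$ is not constant on $\gamma$.*

*Proof.* The difference $W(y_+)-W(y)$ equals $(y_+-y)^2(y-y_-)$ times a positive analytic function. Rescaling the integral to a fixed interval shows that $\mathcal A$ is analytic on $(0,1)$. Also, $W\le1$ for $-1/\sigma\le y\le0$, while $W(y_+)\to\pi/2$ as $\sigma\to0$. Hence $\mathcal A\to\infty$ as $\sigma\to0$.

Suppose that $S$ is constant. Then $b=\varkappa\,\mathcal A(\sigma)^2$ on $\gamma$, with a constant $\varkappa\ne0$.

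If $\sigma$ is constant, so is $b$. The relation $\lambda z+rz^2/4=e+ab$ then makes $z$ constant. This fixes $\mathrm{Re}\,d$ and $|d|$, so $\gamma$ is a point, which is excluded.

Hence $\sigma$ ranges over an interval. Put $R=2b^2(u-c_0-b/a)$. By Eq. (5.2), on $\gamma$ we have $R-e=rz^2/4$ and $2e+ab-R=\lambda z$. Therefore

$$\mathcal P(b,u)\equiv r(2e+ab-R)^2-4\lambda^2(R-e)=0 .$$

As a polynomial in $b$, $\mathcal P$ has leading term $4rb^6/a^2$ if $r\ne0$, and $8\lambda^2b^3/a$ if $r=0$. Its roots are thus bounded when $u$ is bounded. But analyticity extends $\mathcal P(\varkappa\mathcal A(\sigma)^2,U\sigma)=0$ to all $\sigma\in(0,1)$, where $\mathcal A$ is unbounded. This is a contradiction. ∎

After shifting the origin of $\tau$, we can therefore choose $\nu>0$ and $0<\tau_1<\tau_2<\tau_3<\tau_4<T$ with

$$\frac{dS}{d\tau}\ge\nu\ \text{ on }[\tau_1,\tau_2],\qquad \frac{dS}{d\tau}\le-\nu\ \text{ on }[\tau_3,\tau_4].\tag{5.7}$$

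### C. A single burst

Near the saddle define the smooth coordinates

$$Q=\mathrm{sgn}(y_+-y)\sqrt{2|U|[W(y_+)-W(y)]},\qquad P=\sqrt{|m|}\,p,$$

and set $\xi=(Q-P)/\sqrt2$, $\eta=(Q+P)/\sqrt2$. The function $Z\equiv-K$ equals $\xi\eta$ there, and Eq. (5.5) becomes

$$\xi'=\alpha\xi+R_1,\qquad\eta'=-\alpha\eta+R_2 .\tag{5.8}$$

In a fixed neighborhood of the saddle, $\alpha=-\sqrt{|m|}\,\partial_yQ\ge\alpha_0>0$ and $|R_{1,2}|\le M\epsilon$.

Consider the box $|\xi|,|\eta|\le\rho$, with $\rho$ small and fixed before $\epsilon$. For small $\epsilon$, orbits enter transversally through $\eta=\pm\rho$ and leave transversally through $\xi=\pm\rho$. An exit through $\xi=\rho$ starts a turn around the loop, and we call it a *launch*. An exit through $\xi=-\rho$ is an *escape*, after which we no longer follow the orbit.

Put $\ell=\alpha_0^{-1}\ln(1/\epsilon)$. A launch is *fresh* if the preceding stay in the box lasted a fast time of at least $\ell$.

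**Lemma 5.** *There is a constant $c_1$, independent of $\rho$, such that the following holds for small $\rho$ and then small $\epsilon$.*

*(i) During a stay in the box of length at most $\ell$, $Z$ changes by at most $c_1\rho\epsilon$. After a stay of length at least $\ell$, $|Z|\le c_1\rho\epsilon$.*

*(ii) An orbit launched at phase $\tau$ with $|Z|\le\ell^{-1/2}$ crosses $y=0$ exactly twice and re-enters through $\eta=\rho$ after a bounded fast time. The change of $Z$ on the way satisfies*

$$\Big|\Delta Z-\epsilon\,\frac{dS}{d\tau}\Big|\le c_1\rho\epsilon .$$

*Proof.* (i) For a stay $s_a\le s\le s_b$, Eq. (5.8) gives

$$|\eta|\le\rho e^{-\alpha_0(s-s_a)}+\frac{M\epsilon}{\alpha_0},\qquad|\xi|\le\rho e^{-\alpha_0(s_b-s)}+\frac{M\epsilon}{\alpha_0}.$$

Since $|Z'|\le M\epsilon(|\xi|+|\eta|)$, the change of $Z$ over a time at most $\ell$ is at most $2M\rho\epsilon/\alpha_0+2M^2\epsilon^2\ell/\alpha_0$. The last term is $o(\epsilon)$. After a time $\ell$ we have $|\eta|\le(\rho+M/\alpha_0)\epsilon$, which gives the second claim.

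(ii) The frozen loop spends a bounded time outside the box, and it crosses the faces and the line $y=0$ transversally. The true orbit converges uniformly to this arc as $\epsilon\to0$. Along it, $Z'=-\epsilon\,\partial_\tau K+O(\epsilon^2)$.

On the frozen loop, $\partial_\tau p=-\partial_\tau K/(|m|p)$ at fixed $y$, and $ds=dy/(|m|p)$. Differentiating $S=\oint p\,dy$ thus gives

$$\frac{dS}{d\tau}=-\oint\partial_\tau K\,ds .$$

Inside the box $\partial_\tau K=O(|\xi|+|\eta|)$, so that part of the loop contributes $O(\rho)$. Hence $\Delta Z=\epsilon[dS/d\tau+O(\rho)+o(1)]$. ∎

Fix $\rho$ with $4c_1\rho<\nu$, and define

$$L=\left\lfloor\frac{\min(\tau_2-\tau_1,\ \tau_4-\tau_3)}{2\epsilon\ell}\right\rfloor ,$$

which has the form stated in Theorem 3. For $L+1$ launches after a fresh one, Lemma 5 gives inductively $|Z|=O(L\epsilon)=O(1/\ell)$, so part (ii) remains applicable. A launch that is not fresh follows its predecessor by less than $2\epsilon\ell$ in phase.

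Suppose that an orbit re-enters with $|Z|>2c_1\rho\epsilon$. By part (i), it leaves the box within a time $\ell$, and $Z=\xi\eta$ keeps its sign meanwhile. Then $\eta$ stays positive. The orbit is therefore launched again if $Z>0$, and it escapes if $Z<0$. With Eq. (5.7), this gives two rules, with phases taken modulo $T$.

**Capture.** *A fresh launch at $\tau_1$ is followed by $L$ further launches no later than $\tau_2$.* Indeed, a launch in $[\tau_1,\tau_2]$ with $Z\ge-c_1\rho\epsilon$ returns with $Z\ge(\nu-2c_1\rho)\epsilon>2c_1\rho\epsilon$. It is launched again with $Z>0$, less than $2\epsilon\ell$ later, and the argument repeats.

**Release.** *A fresh launch in $[\tau_3,\tau_4]$ is followed by escape, with no further launch.* Indeed, it returns with $Z\le(-\nu+2c_1\rho)\epsilon<-2c_1\rho\epsilon$.

### D. Arbitrary sequences of bursts

An *$n$-family* is a continuous family of orbits, labeled by $q\in[0,1]$, each with a marked fresh launch. We require the phase $t_1(q)$ of this launch to be continuous, to lie in $[nT+\tau_1,nT+\tau_3]$, and to equal the left and right endpoints at $q=0$ and $q=1$.

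Such families exist. Start at phase $(n-1)T$ from the segment $\eta=0$, $|\xi|\le\rho$. One end is launched at once and the other escapes. In between, the launch phase tends continuously to infinity, so a subsegment is an $n$-family.

**Lemma 6.** *Let $1\le k\le L$ and $n'>n$. Every $n$-family contains an $n'$-family with the following property. Counting from the old marked launch, its orbits are launched exactly $k$ times in $[nT+\tau_1,nT+\tau_4]$, and the next launch is the new marked one.*

*Proof.* Take $n=0$. Let $t_j(q)$ be the phase of the $j$th launch, counting the marked one as the first. Set $t_j=+\infty$ if the orbit escapes first or remains in the box forever.

For $j\le L+1$, $t_j$ is continuous as a function with values in $(-\infty,+\infty]$. This is because launches and escapes are transversal, and orbits near one that remains in the box stay there arbitrarily long.

Capture gives $t_{k+1}(0)\le\tau_2$, and release gives $t_{k+1}(1)=\infty$. Let $q_*$ be the first parameter with $t_{k+1}=\infty$.

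We claim that $t_k<\tau_4$ on $[0,q_*)$. Otherwise $t_k=\tau_4$ at some $q<q_*$. Let the $j$th launch be the last fresh one among the first $k$ at this parameter. Then

$$\tau_4\ge t_j\ge\tau_4-2\epsilon\ell(k-j)\ge\tau_3 .$$

Release gives $t_{j+1}=\infty$ and hence $t_{k+1}=\infty$, contradicting $q<q_*$.

As $q\to q_*$, $t_{k+1}$ tends continuously to infinity. On some closed subinterval it therefore runs from $n'T+\tau_1$ to $n'T+\tau_3$ without leaving this range. These launches are fresh, since $t_k<\tau_4$. ∎

*Proof of Theorem 3.* Let $\Omega$ be the set of complete orbits that never escape and are launched at most $L$ times per period, always at phases in $[\tau_1,\tau_4]$ modulo $T$ and with $|Z|\le\ell^{-1/2}$. These orbits remain in a compact region of $(y,p,\tau)$, which gives statement 1.

Since launches are transversal and avoid $\tau=0$, the set $\Omega$ is compact and the number of launches in each period is continuous on it. Repeated use of Lemma 6 realizes any finite word over $\{0,\dots,L\}$, where zeros correspond to skipped periods. Taking limits realizes every two-sided sequence. Each launch gives exactly two crossings of the resonance within the same period, which proves statement 2.

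The period map on $\Omega$ thus has the full shift on $L+1$ symbols as a continuous factor, so its entropy is at least $\ln(L+1)$. The return time is $T+O(C)$, and Abramov's formula gives statement 3.

For the horseshoe we use Katok's theorem [15]. If a $C^2$ diffeomorphism of a compact surface has an ergodic measure of positive entropy, then every neighborhood of the support of that measure contains a hyperbolic horseshoe. Cutting off Eq. (5.5) outside the region visited by $\Omega$ makes the period map a diffeomorphism of the sphere. The variational principle supplies the measure on $\Omega$, and a horseshoe close to it is unaffected by the cutoff. ∎

### E. The ideal gas and the parameters of Ref. [11]

For $r=0$, Eq. (5.3) shows that small locked oscillations have frequency $\sqrt{\mu^2+3\lambda^2}$. Here $\mu$ solves Eq. (3.2) with $u=u_0$ on the bistable level. Let $h_{\rm top}$ be the entropy of the flow on the whole phase space. Applying Theorem 3 to orbits $\gamma$ arbitrarily close to $d_*$, we obtain, for every $\lambda\ne0$,

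$$\liminf_{C\to0}\frac{h_{\rm top}}{\ln(1/C)}\ \ge\ \frac{\sqrt{\mu^2+3\lambda^2}}{4\pi}.\tag{5.9}$$

In the same limit $|F|\le\pi|U|C/2\to0$. The Hamiltonian therefore converges uniformly to that of a linear system while the entropy diverges.

The dynamical simulations of Ref. [11] use $x_0=0.1$, $U=200/49$ and $C=0.07$. Theorem 2 covers them whenever $(\lambda,r)\neq(0,0)$. These values of $x_0$ and $U$ also satisfy the hypothesis of Theorem 3 for the lowest level in both geometries studied there:

- For $\lambda=-1$ and $r=0$, we have $X(0)=1/6$. The relation $(U-\mu)|\psi_2|=|b|/\sqrt2$ with $\mu<0$ gives $X(U)\le1/(1+2U^2)<0.03$.
- For $\lambda=0$, Eq. (5.2) gives $u_0=8/(3\sqrt2)+0.35r$, so the hypothesis holds for $0<r<6.27$.

We have not computed $C_0$, so Theorem 3 does not certify the particular value $C=0.07$.

## VI. SUMMARY

We have shown that the cavity-mediated triple well has a rational constant of motion only when $\lambda=r=0$. For all other tilts and collision strengths, any nonzero pump excludes such an integral, even on a single energy surface.

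For a narrow resonance, the bistability and the chaos reported in Ref. [11] have a common origin. A bistable level lets the condensate lock to the cavity resonance, and the tunneling that remains modulates the area of a separatrix. The area varies unless $\lambda=r=0$. This yields arbitrary sequences of light bursts, a horseshoe, and an entropy of at least order $\ln(1/C)$, with or without collisions. Since horseshoes persist under perturbation, every $(\lambda,r)\ne(0,0)$ is chaotic on an open set of cavity parameters.

These results concern the conservative mean-field model (2.1). For the field to follow the bursts, its decay rate must be large compared with $2v/\sqrt C$. We have not shown that the chaotic set has positive volume, or that a horseshoe exists at every linewidth.

## References

[1] F. Brennecke *et al.*, Nature **450**, 268 (2007); Y. Colombe *et al.*, Nature **450**, 272 (2007).

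[2] H. Ritsch, P. Domokos, F. Brennecke, and T. Esslinger, Rev. Mod. Phys. **85**, 553 (2013); F. Mivehvar, F. Piazza, T. Donner, and H. Ritsch, Adv. Phys. **70**, 1 (2021).

[3] S. Gupta, K. L. Moore, K. W. Murch, and D. M. Stamper-Kurn, Phys. Rev. Lett. **99**, 213601 (2007).

[4] B. Prasanna Venkatesh, J. Larson, and D. H. J. O'Dell, Phys. Rev. A **83**, 063606 (2011).

[5] J. M. Zhang, W. M. Liu, and D. L. Zhou, Phys. Rev. A **78**, 043618 (2008).

[6] K. Zhang, W. Chen, M. Bhattacharya, and P. Meystre, arXiv:0909.5465.

[7] F. Piazza and H. Ritsch, arXiv:1507.08644.

[8] B. Liu, L. B. Fu, S. P. Yang, and J. Liu, Phys. Rev. A **75**, 033601 (2007).

[9] G. Nakerst and M. Haque, arXiv:2203.09953.

[10] D. Hennig *et al.*, Phys. Rev. E **51**, 2870 (1995).

[11] L. Tan, B. Wang, P. Barker, and W.-M. Liu, arXiv:1207.2905.

[12] S. L. Ziglin, Funct. Anal. Appl. **16**, 181 (1982); J. J. Morales-Ruiz and J.-P. Ramis, Methods Appl. Anal. **8**, 33 (2001).

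[13] A. I. Neishtadt, J. Appl. Math. Mech. **39**, 594 (1975); T. J. Kaper and S. Wiggins, Physica D **51**, 205 (1991); A. Neishtadt, C. Simó, D. Treschev, and A. Vasiliev, arXiv:math/0611468.

[14] T. Gedeon, H. Kokubu, K. Mischaikow, and H. Oka, J. Dyn. Differ. Equ. **14**, 63 (2002); S. Ai and S. P. Hastings, J. Differ. Equ. **185**, 389 (2002); P. Felmer, S. Martínez, and K. Tanaka, Ergod. Theory Dyn. Syst. **26**, 379 (2006); A. Boscaggin, W. Dambrosio, and D. Papini, Nonlinearity **28**, 3465 (2015).

[15] A. Katok, Publ. Math. IHÉS **51**, 137 (1980); A. Katok and L. Mendoza, Supplement, Sec. S.5, in A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).
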